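\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bt}{\mathbf{t}}
\DeclareMathOperator{\li}{li}

\title[Small gaps between primes]{A short proof that small gaps between primes\\ have positive proportion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Goldston and Y{\i}ld{\i}r{\i}m proved that $p_{n+r}-p_n\le\lambda\log p_n$ for a positive proportion of primes whenever $\lambda>(\sqrt r-\frac12)^2$. We give a short proof, valid for all $\lambda>0$, whose only deep input is the Bombieri--Vinogradov theorem. The sieve weight is a finite sum of products of orthogonal divisor sums, with all coefficients equal to~$1$. The proof needs no singular series, variational problem, contour shifting or estimate for almost primes.
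\end{abstract}

\maketitle

\section{Introduction}

Let $p_n$ be the $n$th prime. The main theorem of Goldston and Y{\i}ld{\i}r{\i}m \cite[Theorem~1]{GY} states that for every integer $r\ge1$, every fixed $\lambda>(\sqrt r-\frac12)^2$ and all large $x$,
\begin{equation}\label{GY}
\#\{p_n\le x:\ p_{n+r}-p_n\le\lambda\log p_n\}\gg_r\pi(x).
\end{equation}
We prove the following stronger statement, which takes no extra work.

\begin{theorem}
For every integer $r\ge1$ there are positive constants $k$, $c$, $H_0$, depending only on $r$, such that whenever $H_0\le H\le\log N$,
\[
\#\{N<p_n\le 3N:\ p_{n+r}-p_n<H\}\ \ge\ c\Big(\frac{H}{\log N}\Big)^{k-1}\frac{N}{\log N}.
\]
\end{theorem}

Given $\lambda>0$, take $N=x/3$ and $H=\min(\lambda,1)\log N$. Then the left side of \eqref{GY} is $\gg_r\min(\lambda,1)^{k-1}\pi(x)$ for large $x$. Since $(\sqrt r-\frac12)^2\ge\frac14$, this proves \eqref{GY} in its whole range, with a constant depending only on $r$. The case $r=1$, $\lambda=\frac14$ gives the remaining assertions of \cite[Theorem~1]{GY}. The choice $H=H_0$ gives the Maynard--Tao theorem $\liminf(p_{n+r}-p_n)<\infty$.

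\subsection*{Previous results and proofs}
The proof in \cite{GY} uses multiple contour integrals, Gallagher's average of the singular series, Hankel determinants, zeros of Laguerre polynomials, an upper bound sieve, and higher correlations taken from a separate paper.

Goldston, Pintz and Y{\i}ld{\i}r{\i}m \cite{GPY1,GPY2} obtained a positive proportion for $r=1$ and every $\lambda>0$. Maynard \cite[Theorem~3.3]{M2} did so for every $r$ and every $\lambda>0$, with further uniformity. He used the multidimensional sieve found by him and, independently, by Tao \cite{M1}. Magyar and Pintz \cite{MP} proved the case $r=1$ of the Theorem, with $k=1880$, using equidistribution estimates of Zhang's type. All of these proofs average a singular series. All of them remove the sieve weight by showing that it is concentrated on almost primes, an idea of Pintz, and then applying another upper bound sieve.

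The closest recent argument is in OpenAI's paper on \emph{large} gaps \cite{O}, which removes a smooth weight by a fourth moment. That paper does not state \eqref{GY}, but its moment formulas could be adapted to prove it. They involve the singular series and its average, and their application requires constructing smooth test functions on simplices of high dimension.

\subsection*{What is new}
The positive proportion for all $\lambda>0$ is thus Maynard's theorem. Our contribution is a simpler proof, resting on two devices.

\begin{enumerate}
\item \emph{Dyadic orthogonality replaces the variational problem.} We use one cutoff function of one variable, dilated by powers of $2$. The resulting divisor sums all equal $1$ at primes and are asymptotically orthogonal. The sieve sums therefore become finite diagonal sums, which Markov's inequality estimates at once. No function is optimized or approximated.
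\item \emph{One modulus serves all tuples.} We fix $n$ modulo the product $W$ of the primes up to $\frac12\log H$. This $W$ is small enough that $W=o(H)$. It is also large enough that the remaining primes affect all tuples in $[1,H]$ equally, up to a factor $1+o(1)$. So there is no singular series to average.
\end{enumerate}

After this, one correlation formula (Lemma~\ref{corr}) supplies every estimate we need, and we prove it in full.

The other ideas are borrowed. The $W$-trick and the Fourier expansion in Lemma~\ref{corr} follow Green and Tao \cite[Appendix~D]{GT} and Polymath \cite{P}. Repeated shifts are allowed as in \cite{O}. Our weight is a discrete version of the Maynard--Tao weight, and the probabilistic treatment of its support comes from \cite{M1,P}. Removing the weight by a fourth moment follows \cite{GY,O}.

\section{Notation and inputs}

Throughout, $H\le\log N$, and $o(1)$ refers to $H\to\infty$, uniformly in $N$ and in all shifts. Implied constants may depend on $r$, on the fixed cutoff functions, and on the exponent $K$ where it appears. Put
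\[
L=\log N,\qquad w=\tfrac12\log H,\qquad W=\prod_{p\le w}p,\qquad B=\frac{\varphi(W)}{W}L,\qquad \eta=\frac HL\le1 .
\]
By the elementary bound $W\le4^w\le H^{0.7}$, the set of shifts
\[
A=\{1\le h\le H:\ (h,W)=1\}
\]
satisfies $|A|\sim H\varphi(W)/W=\eta B$, and $|A|\to\infty$. Note that $W\le L$ and $B\le L$. Let $\cP$ be the set of primes, and write
\[
\E\,g=\frac WN\sum_{\substack{N<n\le2N\\ W\mid n}}g(n).
\]

Let
\[
R(q)=\max_{2\le y\le3N}\ \max_{(b,q)=1}\Big|\pi(y;q,b)-\frac{\li y}{\varphi(q)}\Big|.
\]
The Bombieri--Vinogradov theorem \cite[Chapter~28]{D} gives $\sum_{q\le N^{0.45}}R(q)\ll NL^{-K}$ for every fixed $K$. Let $\tau$ be the divisor function. For $q\le N$ we trivially have $R(q)\ll N/\varphi(q)\le N\tau(q)/q$. Also $\sum_{q\le N}\tau(q)^j/q\ll L^{O(1)}$ for fixed $j$. Hence, by Cauchy--Schwarz, for all fixed $m$ and $K$,
\begin{equation}\label{BV}
\sum_{q\le N^{0.45}}\tau(q)^mR(q)\le\Big(\sum_{q\le N^{0.45}}\tau(q)^{2m}R(q)\Big)^{1/2}\Big(\sum_{q\le N^{0.45}}R(q)\Big)^{1/2}\ll NL^{-K}.
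\end{equation}
The only facts about $\zeta$ that we use are its Euler product and $\zeta(1+s)\sim1/s$ as $s\to0$.

\section{The correlation formula}

For a real function $f\in C_c^\infty(\R)$ put
\[
\Lambda_f(n)=\sum_{d\mid n}\mu(d)f\Big(\frac{\log d}{L}\Big).
\]
We say that $f$ has \emph{length} $\ell>0$ if $f(x)=0$ for $x\ge\ell$. The lemma says that divisor sums at different shifts behave independently.

\begin{lemma}\label{corr}
Fix real functions $f_1,\dots,f_m\in C_c^\infty(\R)$ whose lengths have sum $\ell$. For each nonempty $I\subseteq\{1,\dots,m\}$ there is a constant $\kappa(I)$, with
\begin{equation}\label{pair}
\kappa(\{a,b\})=\int_0^\infty f_a'(x)f_b'(x)\,dx\qquad(a\ne b),
\end{equation}
such that the following holds. Let $h_1,\dots,h_m\in A$ take exactly $v$ distinct values, and let $I_1,\dots,I_v$ be the classes of indices on which $h_a$ is constant.

\smallskip\noindent
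\textup{(i)} If $\ell\le\frac45$, then
\[
B^{v}\,\E\prod_{a=1}^m\Lambda_{f_a}(n+h_a)=\kappa(I_1)\cdots\kappa(I_v)+o(1).
\]
\textup{(ii)} If $\ell\le\frac25$ and $h_0\in A\setminus\{h_1,\dots,h_m\}$, then
\[
B^{v+1}\,\E\,\one_\cP(n+h_0)\prod_{a=1}^m\Lambda_{f_a}(n+h_a)=\kappa(I_1)\cdots\kappa(I_v)+o(1).
\]
\end{lemma}

\begin{proof}
We treat both cases together. For $p>w$, let $X_p$ be the set of residues modulo $p$, with $-h_0$ removed in case (ii). For nonempty $S\subseteq\{1,\dots,m\}$, let $\rho_p(S)$ be the proportion of $x\in X_p$ such that $x\equiv-h_a\pmod p$ for all $a\in S$. Thus $\rho_p(S)$ is $0$ or $1/|X_p|$.

\medskip\noindent\emph{Step 1: the sum over $n$.}
Expand the divisor sums. Each $n+h_a$ is coprime to $W$, so we need only consider tuples $\bd=(d_1,\dots,d_m)$ of squarefree numbers coprime to $W$. The tuples that contribute have least common multiple $D\le N^\ell$, and each $D$ arises from at most $\tau(D)^m$ tuples. Put
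\[
\rho(\bd)=\prod_{p\mid D}\rho_p(\{a:p\mid d_a\}).
\]
If $\rho(\bd)=0$, then the conditions $d_a\mid n+h_a$ are inconsistent or, in case (ii), force a prime $p<N$ to divide $n+h_0$. Such tuples contribute nothing.

Otherwise these conditions, together with $W\mid n$, place $n$ in one class modulo $WD$. In case (i) the average of the indicator of this class is $\rho(\bd)+O(W/N)$. In case (ii) the class of $n+h_0$ is coprime to $WD$ and $\rho(\bd)=1/\varphi(D)$. So the average with the factor $\one_\cP(n+h_0)$ is
\[
\beta\rho(\bd)+O\Big(\frac WNR(WD)\Big),\qquad\text{where}\quad
\beta=\frac{W}{\varphi(W)}\cdot\frac{\li(2N+h_0)-\li(N+h_0)}{N}\sim\frac1B.
\]
Summed over $\bd$, the errors are $\ll N^{-1/5}L^{O(1)}$ in case (i). In case (ii) they are $\ll L^{-K}$ for every $K$, by \eqref{BV}. As $\beta$ does not depend on $\bd$, in both cases it suffices to prove
\begin{equation}\label{goal}
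B^v\Sigma=\kappa(I_1)\cdots\kappa(I_v)+o(1),\qquad\text{where}\quad
\Sigma=\sum_{\bd}\rho(\bd)\prod_{a=1}^m\mu(d_a)f_a\Big(\frac{\log d_a}{L}\Big).
\end{equation}

\medskip\noindent\emph{Step 2: an Euler product.}
Fourier inversion applied to $e^xf_a(x)$ gives
\begin{equation}\label{fourier}
f_a(x)=\int_\R g_a(\xi_a)e^{-z_ax}\,d\xi_a,\qquad z_a=1+i\xi_a,
\end{equation}
where $g_a$ decays faster than any power. Write $z_S=\sum_{a\in S}z_a$. Inserting \eqref{fourier} in $\Sigma$, we get
\[
\Sigma=\int_{\R^m}Z(\xi)\prod_{a=1}^mg_a(\xi_a)\,d\xi,\qquad
Z(\xi)=\prod_{p>w}\Big(1+\sum_{S\ne\emptyset}(-1)^{|S|}\rho_p(S)\,p^{-z_S/L}\Big).
\]
Everything converges absolutely, because $\rho_p(S)\le2/p$ and $\operatorname{Re}z_S\ge1$.

Let $\mathcal S$ be the family of nonempty sets contained in one of $I_1,\dots,I_v$. Let $\Delta$ be the product of the nonzero numbers $|h_a-h_b|$, including the index $0$ in case (ii). If $p\nmid\Delta$, then $\rho_p(S)=1/p+O(p^{-2})$ for $S\in\mathcal S$, and $\rho_p(S)=0$ for all other $S$. So, with
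\[
Y(z)=\prod_{p>w}\big(1-p^{-1-z/L}\big)^{-1},
\]
the Euler factors of $Z$ and of $\prod_{S\in\mathcal S}Y(z_S)^{(-1)^{|S|}}$ have ratio $1+O(p^{-2})$ when $p\nmid\Delta$. When $p\mid\Delta$ the ratio is trivially $1+O(p^{-1})$. Since $\Delta\le H^{O(1)}$, it has $O(\log H/\log w)$ prime factors greater than $w$. By our choice of $w$,
\[
\sum_{p>w}\frac1{p^2}+\sum_{p\mid\Delta,\ p>w}\frac1p\ll\frac1w+\frac{\log H}{w\log w}=o(1).
\]
Therefore, uniformly in $\xi$ and in the shifts,
\begin{equation}\label{Z}
Z(\xi)=(1+o(1))\prod_{S\in\mathcal S}Y(z_S)^{(-1)^{|S|}}.
\end{equation}

\medskip\noindent\emph{Step 3: the limit.}
For $\operatorname{Re}z\ge1$ we have $|Y(z)|^{\pm1}\le\zeta(1+1/L)\ll L$. Hence $B^vZ\ll L^{O(1)}$. By the decay of the $g_a$, the region $\max_a|\xi_a|>\sqrt L$ contributes $o(1)$ to $B^v\Sigma$.

In the remaining region $z_S/L\ll L^{-1/2}$. For each of the at most $\log L$ primes $p\le w$ we then have $1-p^{-1-z_S/L}=(1-1/p)(1+O(L^{-1/2}))$. Thus
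\[
Y(z_S)=\zeta\Big(1+\frac{z_S}L\Big)\prod_{p\le w}\big(1-p^{-1-z_S/L}\big)=(1+o(1))\frac{B}{z_S}.
\]
Since $\sum_{\emptyset\ne S\subseteq I}(-1)^{|S|}=-1$ for nonempty $I$, in this region \eqref{Z} becomes
\[
B^vZ(\xi)=(1+o(1))\,Q_{I_1}\cdots Q_{I_v},\qquad\text{where}\quad Q_I=\prod_{\emptyset\ne S\subseteq I}z_S^{\,(-1)^{|S|+1}}.
\]
Each $Q_I$ depends only on $(\xi_a)_{a\in I}$, and it grows at most polynomially because $|z_S|\ge1$. So the integral may be extended back to $\R^m$ with error $o(1)$, and it factors. This proves \eqref{goal} with
\[
\kappa(I)=\int_{\R^I}Q_I\prod_{a\in I}g_a(\xi_a)\,d\xi_a .
\]
Finally,
\[
Q_{\{a,b\}}=\frac{z_az_b}{z_a+z_b}=\int_0^\infty z_ae^{-z_ax}\,z_be^{-z_bx}\,dx,
\]
so \eqref{pair} follows by differentiating \eqref{fourier} and applying Fubini's theorem.
\end{proof}

\section{The dyadic weight}

Fix any real $f\in C_c^\infty(\R)$ with $f=1$ on $[0,\frac1{30}]$ and $f=0$ on $[\frac1{15},\infty)$. Let $C=\int_0^\infty f'(x)^2\,dx>0$. Fix an integer $J\ge2$ with $J\ge2C(r+1)$, and put
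\[
T=\{1,\tfrac12,\dots,2^{1-J}\},\qquad\sigma=\sum_{t\in T}\frac1t=2^J-1,\qquad k=\Big\lceil\frac\sigma J\Big\rceil\ge2 .
\]
For $t\in T$ let $f_t(x)=f(x/t)$, which has length $t/15$, and let $u_t=\Lambda_{f_t}$. Then $u_t(p)=1$ for every prime $p>N$. On $[0,\infty)$ the derivative $f_t'$ vanishes outside the interval $(t/30,t/15)$, and these intervals are disjoint. Hence
\begin{equation}\label{orth}
\int_0^\infty f_t'(x)f_{t'}'(x)\,dx=\begin{cases}C/t&\text{if }t=t',\\0&\text{if }t\ne t'.\end{cases}
\end{equation}

Let $\mathcal H$ be the set of $k$-tuples $\bh=(h_1,\dots,h_k)$ of distinct elements of $A$. For $\bh\in\mathcal H$ define
\[
F_\bh(n)=\sum_{\substack{\bt\in T^k\\ t_1+\dots+t_k\le3}}\ \prod_{i=1}^ku_{t_i}(n+h_i).
\]
Each product here has total length at most $\frac15$.

The reason for this choice is that the $J$ functions $u_t$ are orthogonal on average, but all agree at a prime. There their sum has square $J^2$.

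\begin{lemma}\label{weight}
Uniformly for $\bh\in\mathcal H$, if $H$ is large enough then
\[
\E\Big(\sum_{i=1}^k\one_\cP(n+h_i)-r\Big)F_\bh(n)^2\gg B^{-k}.
\]
\end{lemma}

\begin{proof}
Expand the square and apply Lemma~\ref{corr}(i). By \eqref{pair} and \eqref{orth} only the diagonal terms survive, so
\begin{equation}\label{S1}
B^k\,\E F_\bh^2=\sum_{\substack{\bt\in T^k\\ t_1+\dots+t_k\le3}}\ \prod_{i=1}^k\frac C{t_i}+o(1)\le(C\sigma)^k+o(1).
\end{equation}
If $n+h_k$ is prime, then every $u_{t_k}(n+h_k)$ equals $1$, and so
\[
F_\bh(n)=\sum_{\bt\in T^{k-1}}\nu(\bt)\prod_{i<k}u_{t_i}(n+h_i),\qquad
\nu(\bt)=\#\{t_k\in T:\ t_1+\dots+t_k\le3\}.
\]
The terms with $\nu(\bt)\ne0$ have total length at most $\frac15$. Lemma~\ref{corr}(ii), with $h_0=h_k$ and $v=k-1$, therefore gives
\[
B^k\,\E\,\one_\cP(n+h_k)F_\bh^2=\sum_{\bt\in T^{k-1}}\nu(\bt)^2\prod_{i<k}\frac C{t_i}+o(1)
=(C\sigma)^{k-1}\sum_{\bt\in T^{k-1}}\nu(\bt)^2\prod_{i<k}\frac1{\sigma t_i}+o(1).
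\]
The last sum is the expected value of $\nu(\bt)^2$ when $t_1,\dots,t_{k-1}$ are independent and each takes the value $t\in T$ with probability $1/(\sigma t)$. Each $t_i$ then has mean $J/\sigma$, so their sum has mean $(k-1)J/\sigma\le1$. By Markov's inequality, their sum is at most $2$ with probability at least $\frac12$. In that event every $t_k\in T$ is allowed, and $\nu(\bt)=J$. Hence
\begin{equation}\label{S2}
B^k\,\E\,\one_\cP(n+h_k)F_\bh^2\ge\tfrac12J^2(C\sigma)^{k-1}+o(1).
\end{equation}
By symmetry the same bound holds with any $h_i$ in place of $h_k$. Since $kJ\ge\sigma$ and $J\ge2C(r+1)$,
\[
k\cdot\tfrac12J^2(C\sigma)^{k-1}\ge\frac J{2C}(C\sigma)^k\ge(r+1)(C\sigma)^k .
\]
The lemma now follows from \eqref{S1} and \eqref{S2}.
\end{proof}

\section{Proof of the Theorem}

Let $G$ be the set of multiples $n$ of $W$ in $(N,2N]$ for which $(n,n+H]$ contains at least $r+1$ primes. Put
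\[
V(n)=\sum_{\bh\in\mathcal H}F_\bh(n)^2 .
\]
For each $\bh\in\mathcal H$ and each $n$ in our average, $\sum_i\one_\cP(n+h_i)-r\le k\one_G(n)$. Also $|\mathcal H|\sim(\eta B)^k$. Summing Lemma~\ref{weight} over $\bh$ therefore gives
\[
\E\,\one_GV\gg\eta^k .
\]

Next let $\bh,\bh'\in\mathcal H$ have $v$ distinct entries between them, so that $k\le v\le2k$. The function $F_\bh^2F_{\bh'}^2$ is a sum of $O(1)$ products of divisor sums, each of total length at most $\frac45$ and involving exactly these $v$ shifts. So $\E F_\bh^2F_{\bh'}^2\ll B^{-v}$ by Lemma~\ref{corr}(i). There are $O(|A|^v)$ such pairs, and $\eta\le1$. Hence
\[
\E V^2\ll\sum_{v=k}^{2k}|A|^vB^{-v}\ll\sum_{v=k}^{2k}\eta^v\ll\eta^k .
\]
By Cauchy--Schwarz,
\[
\frac WN|G|=\E\,\one_G\ge\frac{(\E\,\one_GV)^2}{\E V^2}\gg\eta^k .
\]

For $n\in G$ let $p_j$ be the first prime greater than $n$. Then $N<p_j\le3N$ and $p_{j+r}-p_j<H$. A given $p_j$ can arise only from multiples of $W$ in $[p_j-H,p_j)$, and there are at most $2H/W$ of these. The number of distinct primes obtained is therefore at least
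\[
\frac{W|G|}{2H}\gg\frac{\eta^kN}{H}=\eta^{k-1}\frac N{\log N}.
\]
All these estimates hold once $H$ exceeds a constant $H_0$ depending only on $r$. This proves the Theorem, and with it \eqref{GY}. \qed

\begin{thebibliography}{99}

\bibitem{D} H. Davenport, \emph{Multiplicative Number Theory}, 3rd ed., Springer, 2000.

\bibitem{GPY1} D. A. Goldston, J. Pintz and C. Y. Y{\i}ld{\i}r{\i}m, \emph{Positive proportion of small gaps between consecutive primes}, arXiv:1103.3986.

\bibitem{GPY2} D. A. Goldston, J. Pintz and C. Y. Y{\i}ld{\i}r{\i}m, \emph{Primes in tuples IV: Density of small gaps between consecutive primes}, Acta Arith. 160 (2013), 37--53.

\bibitem{GY} D. A. Goldston and C. Y. Y{\i}ld{\i}r{\i}m, \emph{Small gaps between primes I}, arXiv preprint, April 2005.

\bibitem{GT} B. Green and T. Tao, \emph{Linear equations in primes}, Ann. of Math. 171 (2010), 1753--1850.

\bibitem{MP} \'A. Magyar and J. Pintz, \emph{On the frequency of small gaps between the primes}, arXiv:2505.07630.

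\bibitem{M1} J. Maynard, \emph{Small gaps between primes}, Ann. of Math. 181 (2015), 383--413.

\bibitem{M2} J. Maynard, \emph{Dense clusters of primes in subsets}, Compos. Math. 152 (2016), 1517--1554.

\bibitem{O} OpenAI, \emph{Positive lower density of large prime gaps}, preprint, 25 September 2026, \texttt{github.com/openai/math}.

\bibitem{P} D. H. J. Polymath, \emph{Variants of the Selberg sieve, and bounded intervals containing many primes}, Res. Math. Sci. 1 (2014), Art.~12.

\end{thebibliography}

\end{document}
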